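\documentclass[reqno,12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\calP}{\mathcal P}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\el}{^{\rm el}}

\begin{document}

\title{A Galois theory for the zeros of exponential polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fischler and Rivoal proposed to regard the zeros of an irreducible exponential polynomial over $\Qbar$ as conjugates, and asked for a group permuting them transitively. We construct and compute this group assuming Schanuel's conjecture, a proof of which has just been announced. It consists of the automorphisms of a countable subfield of $\C$ that commute with $\exp$. On the zeros of each such function it induces the wreath product of a finite cyclic group with the full symmetric group. We also determine all algebraic relations among the zeros of all these functions, and identify the fixed field. Apart from finitely many zeros, the same results hold for arbitrary complex coefficients and frequencies.
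\end{abstract}

\section{Introduction}

Given a subfield $F$ of $\C$, let $\calP_F$ be the ring of {\em exponential polynomials over $F$}, namely the functions
\begin{equation}\label{eqh}
f(x)=\sum_{j=1}^s P_j(x)e^{\beta_jx},\qquad P_j\in F[X],\quad \beta_j\in F.
\end{equation}
We always take the {\em frequencies} $\beta_j$ distinct and the $P_j$ non-zero. The units of $\calP_\C$ are the functions $ce^{\beta x}$ with $c\ne0$, and we write $f\sim g$ if $f/g$ is a unit. We call $h$ {\em primitive} if it is irreducible in $\calP_\C$ and not of the form $(ax+b)e^{\beta x}$. By the factorization theorem of Ritt and MacColl, the study of zeros reduces to primitive functions, polynomials and binomials $e^{\beta x}-c$.

\medskip

The elements of $\calP_{\Qbar}$ are the simplest $E$-functions. Fischler and Rivoal \cite{FR} studied their zeros under the following hypothesis.

\begin{conj}[Schanuel]\label{SC}
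For any $\Q$-linearly independent $x_1,\ldots,x_n\in\C$,
$$\trdeg_\Q\Q(x_1,\ldots,x_n,e^{x_1},\ldots,e^{x_n})\ge n.$$
\end{conj}

OpenAI announced a proof, with a formalization in Lean, on December 12, 2026 \cite{OAI}. As it has not yet been refereed, we keep the conjecture as an explicit hypothesis. It is the only unproved statement we use, so all our results are unconditional if that proof is correct.

Fischler and Rivoal deduce from Conjecture~\ref{SC} that a primitive $h\in\calP_{\Qbar}$ divides every element of $\calP_{\Qbar}$ with which it shares a zero $\xi\neq0$. They therefore view $h$ as the minimal polynomial of $\xi$, and its other zeros as the conjugates of $\xi$. They ask for a transitive group action on these conjugates, playing the role of the Galois group. The purpose of this paper is to provide it.

Let $\Omega$ be the smallest subfield of $\C$ which is stable under $\exp$ and contains the zeros of all non-zero elements of $\calP_\Omega$. It is countable, and it is our substitute for $\Qbar$. For a subfield $F$ we denote by $\Gal(\Omega/F)$ the group of field automorphisms of $\Omega$ that commute with $\exp$ and fix $F$ pointwise.

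The {\em elementary closure} $X\el$ of a set $X\subset\C$ is the smallest algebraically closed subfield containing $X$ and stable under $\exp$ and all determinations of $\log$. Thus $\E=\Q\el$ is the field of elementary numbers. It contains $e$, $\pi$, $\log 2$, $\pi^e$, and so on.

\begin{theo}\label{thQbar}
Assume Schanuel's conjecture.
\begin{enumerate}
\item[$(i)$] Let $h\in\calP_{\Qbar}$ be primitive, and let $\mu_h$ be the finite cyclic group of all $\lambda\in\C^*$ such that $h(\lambda x)\sim h(x)$. A permutation of the non-zero zeros of $h$ is induced by an element of $\Gal(\Omega/\Qbar)$ if, and only if, it commutes with $\mu_h$. In particular $\Gal(\Omega/\Qbar)$ acts transitively on these zeros.
\item[$(ii)$] Let $\xi_1,\ldots,\xi_r$ be non-zero zeros of primitive functions $h_1,\ldots,h_r\in\calP_{\Qbar}$, not necessarily distinct. Then $\xi_1,\ldots,\xi_r$ are algebraically independent over $\E$, unless $\xi_j=\lambda\xi_i$ for some $i\ne j$ and $\lambda\in\Qbar$. In that case $h_j(\lambda x)\sim h_i(x)$.
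\end{enumerate}
\end{theo}

The Galois group of $h$ is therefore the wreath product $\mu_h\wr\mathfrak S_\infty$, where $\mathfrak S_\infty$ is the group of all permutations of a countably infinite set. The orbits are exactly those predicted in \cite{FR}.

\begin{coro}\label{cororbit}
Assume Schanuel's conjecture, and let $\xi\ne0$ be a zero of a non-zero element of $\calP_{\Qbar}$. The orbit of $\xi$ under $\Gal(\Omega/\Qbar)$ is the set of non-zero common zeros of all $f\in\calP_{\Qbar}$ such that $f(\xi)=0$. It is reduced to $\xi$ if $\xi\in\E$, and infinite otherwise.
\end{coro}

This explains why no conjugates of $\pi$ or $\log 2$ appear in \cite{FR}: these numbers are fixed. The two main examples of that paper behave as follows.

\begin{coro}\label{corBessel}
Assume Schanuel's conjecture. The positive zeros of the Bessel functions $J_{n+1/2}$, $n\ge1$, and the solutions of the equations $xe^x=c$, $c\in\Qbar^*$, are all together algebraically independent over $\E$. The Galois group of $J_{n+1/2}$ is the group of all signed permutations of its positive zeros. That of $xe^x-c$ is the full symmetric group.
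\end{coro}

\medskip

Theorem~\ref{thQbar} comes from a statement in which coefficients and frequencies may be arbitrary complex numbers. We call $F\subset\C$ a {\em ground field} if it is the elementary closure of a finite set and Schanuel's inequality holds over $F$. The latter means that $\trdeg_FF(x_1,\ldots,x_n,e^{x_1},\ldots,e^{x_n})\ge n$ whenever the $x_i$ are $\Q$-linearly independent modulo $F$. Under Conjecture~\ref{SC}, $\E$ is a ground field and every finite subset of $\C$ lies in one (Lemma~\ref{lemground}).

Let $\Omega_F$ be defined like $\Omega$ but required to contain $F$, so that $\Omega_\E=\Omega$. Let $\calZ_F$ be the set of all zeros of primitive elements of $\calP_F$ that lie outside $F$. The group $\Aff(F)$ of maps $x\mapsto\lambda x+\gamma$, with $\lambda\in F^*$ and $\gamma\in F$, acts freely on $\calZ_F$. Our main result is the following.

\begin{theo}\label{thmain}
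Assume Schanuel's conjecture, and let $F$ be a ground field.
\begin{enumerate}
\item[$(i)$] A primitive element of $\calP_F$ has only finitely many zeros in $F$.
\item[$(ii)$] Elements of $\calZ_F$ in distinct orbits of $\Aff(F)$ are algebraically independent over $F$.
\item[$(iii)$] A permutation of $\calZ_F$ is induced by an element of $\Gal(\Omega_F/F)$ if, and only if, it commutes with $\Aff(F)$ and maps the zeros of each primitive $h\in\calP_F$ to zeros of $h$.
\item[$(iv)$] Every element of $\Omega_F\setminus F$ has an infinite orbit. In particular, $F$ is the fixed field of $\Gal(\Omega_F/F)$.
\end{enumerate}
\end{theo}

If $F\subset F'\subset\Omega_F$ are ground fields then $\Omega_{F'}=\Omega_F$, so by $(iv)$ the field $F'$ is recovered from its Galois group. For $F=\E$, we obtain a criterion for solvability in closed form: an element of $\Omega$ is elementary exactly when $\Gal(\Omega/\E)$ fixes it.

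For a primitive $h$, let $\Aff(h)$ be the group of affine bijections $\varphi$ of $\C$ such that $h\circ\varphi\sim h$. It is finite and cyclic (Lemma~\ref{lemaff}).

\begin{coro}\label{corcomplex}
Assume Schanuel's conjecture. Let $h\in\calP_\C$ be primitive, and let $K\subset\C$ be a finitely generated field. Outside a finite set, zeros of $h$ in distinct orbits of $\Aff(h)$ are algebraically independent over $K$. For any ground field $F$ with $h\in\calP_F$, the group induced by $\Gal(\Omega_F/F)$ on the zeros of $h$ outside $F$ is $\Aff(h)\wr\mathfrak S_\infty$.
\end{coro}

The finite set cannot be omitted, as the zero $x=1$ of $e^x-ex$ shows. It is controlled by the following result, which does not depend on Schanuel's conjecture.

\begin{theo}\label{thfinite}
A primitive element of $\calP_\C$ has only finitely many zeros in any finite-dimensional $\Q$-vector subspace of $\C$.
\end{theo}

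\medskip

Several special cases were known under Schanuel's conjecture. Lin \cite{Lin} proved that the non-zero roots of $P(x,e^x)$ are not elementary when $P\in\Qbar[X,Y]$ is irreducible and involves both variables; see also \cite{Chow}. Binyamini, Kiro, Kozma and Pila \cite{BKKP} proved the algebraic independence of the positive zeros of a Bessel function of half-integer order. Shapiro's conjecture on common zeros was deduced in \cite{DMT}, and for polynomial coefficients in \cite{DE,Structure}. Generic zeros of $P(x,e^x)$ were obtained by Marker \cite{Marker}, G\"unayd\i n and Martin-Pizarro \cite{GMP}, and in general by Mantova \cite{Mantova}. Mantova also proved Theorem~\ref{thfinite} for these functions, and we use his result. For constant coefficients, Theorem~\ref{thfinite} follows from the Mordell--Lang theorem for tori; compare \cite{KS}.

Our construction of automorphisms borrows the predimension, the strong subspaces and the Kummer-theoretic back-and-forth from the work of Zilber \cite{Zilber}, Kirby \cite{Kirby}, and Bays and Kirby \cite{BK} on abstract exponential fields. To apply that theory to the complex exponential one needs strong exponential-algebraic closedness, which is open. Known reductions of it to mere solvability involve the Zilber--Pink conjecture \cite{KZ} or a further Diophantine statement \cite{Bays}. We need none of these. What is new here is the complete list of relations among zeros (Proposition~\ref{propkey}), and the resulting determination of the Galois group inside $\C$.

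We do not treat $E$-functions other than exponential polynomials. In particular we do not prove Jossen's conjecture on common zeros \cite[Conjecture~1.1$(ii)$]{FR}. Nor do we extend our automorphisms from $\Omega$ to $\C$.

\medskip

The paper is organized as follows. In \S\ref{secring} we collect facts on divisibility, and in \S\ref{secfinite} we prove Theorem~\ref{thfinite}. Algebraic relations among zeros are described in \S\ref{secrel}. We prove Theorem~\ref{thmain} in \S\ref{secgal}, and return to exponential polynomials over $\Qbar$ in \S\ref{secQbar}.

\section{Factors and symmetries}\label{secring}

The ring $\calP_F$ is the union of the rings $F[x,e^{\pm\alpha_1x},\ldots,e^{\pm\alpha_mx}]$, where the $\alpha_i\in F$ are linearly independent over $\Q$. These are rings of Laurent polynomials, hence factorial. Affine substitutions are automorphisms of $\calP_\C$. So are the maps obtained by applying a field automorphism of $\C$ to coefficients and frequencies. Both kinds preserve primitivity.

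Let $S(f)$ be the $\Q$-vector space spanned by the differences of the frequencies of $f\neq0$. Newton polytopes add under multiplication, so $S(g)\subset S(f)$ if $g$ divides $f$. Consequently, if $F$ is algebraically closed, every divisor of a non-zero $f\in\calP_F$ lies in $\calP_F$ up to a unit.

A Laurent polynomial in a single $e^{\beta x}$ with constant coefficients is never irreducible. Indeed it is a product of binomials and a unit, and each binomial splits in terms of $e^{\beta x/2}$.

The theorem of Ritt and MacColl \cite{Ritt,MacColl,EvdP} states that a non-zero element of $\calP_\C$ is a product of irreducible elements and of such Laurent polynomials, up to a unit. This gives the following.

\begin{lem}\label{lemtri}
Let $F$ be algebraically closed, and let $\xi$ be a zero of a non-zero element of $\calP_F$. Then $\xi\in F$, or $e^{\beta\xi}\in F$ for some $\beta\in F^*$, or $\xi$ is a zero of a primitive element of $\calP_F$.
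\end{lem}

A primitive function has at least two frequencies, and its coefficients $P_j$ have no common root. By Hadamard's factorization theorem it has infinitely many zeros.

\begin{lem}\label{lemaff}
Let $h$, written as in \eqref{eqh}, and $g$ be primitive elements of $\calP_K$, where $K$ is a field. If $h(\lambda x+\gamma)\sim g(x)$, then $\lambda\in K$ and $e^{(\beta_1-\beta_2)\gamma}\in K$. Moreover $\Aff(h)$ is finite and cyclic.
\end{lem}

\begin{proof}
The number $\lambda(\beta_1-\beta_2)$ is a difference of two frequencies of $g$, so $\lambda\in K$. The polynomials $e^{\beta_j\gamma}P_j(\lambda x+\gamma)$ are the coefficients of $g$ times one constant. Comparing leading terms for $j=1,2$ gives $e^{(\beta_1-\beta_2)\gamma}\in K$.

If $g=h$, multiplication by $\lambda$ permutes the finite set of differences $\beta_j-\beta_k$. The slopes of the elements of $\Aff(h)$ thus form a finite subgroup of $\C^*$. Suppose that a translation by $\gamma\neq0$ lies in $\Aff(h)$. Then the $P_j$ are constant and $(\beta_j-\beta_k)\gamma\in2i\pi\Z$ for all $j,k$. Up to a unit, $h$ is a Laurent polynomial in $e^{2i\pi x/\gamma}$, which is impossible. Hence the slope map is injective.
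\end{proof}

We shall also use a basic fact of Kummer theory.

\begin{lem}\label{lemrad}
Let $K\subset\C$ be a field containing all roots of unity. Non-zero numbers that have a power in $K$, and are pairwise distinct modulo $K^*$, are linearly independent over $K$.
\end{lem}

\begin{proof}
They are eigenvectors of the absolute Galois group of $K$, for distinct characters.
\end{proof}

\section{Proof of Theorem~\ref{thfinite}}\label{secfinite}

We say that a vanishing sum is {\em minimal} if no non-empty proper subsum vanishes. We use two known results.

\begin{theo}[Mantova \cite{Mantova}]\label{thMantova}
Let $R\in\C[X,Y]$ be irreducible and involve both variables. Then $R(z,e^z)$ has only finitely many zeros in any finite-dimensional $\Q$-vector subspace of $\C$.
\end{theo}

\begin{theo}[Laurent \cite{Laurent}]\label{thLaurent}
Let $\chi_1,\ldots,\chi_s:\Z^r\to\C^*$ be homomorphisms, and let $Q_1,\ldots,Q_s$ be complex polynomials in $r$ variables. Fix a partition of $\{1,\ldots,s\}$. Assume that $m=0$ is the only vector such that $\chi_j(m)=\chi_k(m)$ whenever $j,k$ are in the same block. Then there are only finitely many $m\in\Z^r$ such that, for every block $I$, $\sum_{j\in I}Q_j(m)\chi_j(m)$ is a minimal vanishing sum.
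\end{theo}

To apply the latter we must bound denominators. The next lemma does this by arguments going back to Schinzel \cite{Schinzel} and Mann \cite{Mann}. We write $\Gamma^{\rm div}$ for the group of numbers having a power in $\Gamma$, and $\mu_\infty$ for the group of roots of unity.

\begin{lem}\label{lemdenom}
Let $K\subset\C$ be a finitely generated field, $\Gamma\subset K^*$ a finitely generated group, and $s\ge2$. There is a finitely generated group $\Gamma'$ with the following property. If $\sum_j a_j\gamma_j$ is a minimal vanishing sum of at most $s$ terms, with $a_j\in K^*$ and $\gamma_j\in\Gamma^{\rm div}$, then all $\gamma_j/\gamma_k$ lie in $\Gamma'$.
\end{lem}

\begin{proof}
We may assume that $\gamma_1=1$. By Lemma~\ref{lemrad} and minimality, all $\gamma_j$ lie in $K(\mu_\infty)$.

The Galois group $G$ of $K(\mu_\infty)/K$ is an open subgroup of $\widehat\Z^*$. It therefore contains an element $\tau=1+mu$, with $m$ an even positive integer and $u\in\widehat\Z^*$. Let $\gamma$ be one of the $\gamma_j$, and put $c(\rho)=\rho(\gamma)/\gamma\in\mu_\infty$ for $\rho\in G$. Since $G$ is abelian, $c(\rho)^{\tau-1}=c(\tau)^{\rho-1}$. If $\zeta\in\mu_\infty$ satisfies $\zeta^u=c(\tau)$, this reads $c(\rho)^m=\rho(\zeta)/\zeta$. Hence $\gamma^m/\zeta\in K^*\cap\Gamma^{\rm div}$.

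The group $K^*\cap\Gamma^{\rm div}$ is finitely generated, since $K^*$ is free abelian modulo its finite torsion. So there is a finitely generated group $\Gamma_1$, depending only on $K$ and $\Gamma$, such that $\gamma_j=g_j\zeta_j$ with $g_j\in\Gamma_1$, $\zeta_j\in\mu_\infty$ and $g_1=\zeta_1=1$.

Choose an integer $M$, divisible by all primes up to $s$, such that $K_1=K(\Gamma_1,\mu_M)$ satisfies $[K_1(\mu_N):K_1]=\phi(N)/\phi(M)$ for every multiple $N$ of $M$. This is possible by the same openness property. Let $N$ be the least multiple of $M$ such that all $\zeta_j\in\mu_N$. Suppose that $pM$ divides $N$ for some prime $p$.

If $p$ divides $N/p$, representatives of $\mu_N/\mu_{N/p}$ are linearly independent over $K_1(\mu_{N/p})$. Otherwise $p>s$, and any $p-1$ of them are linearly independent. In both cases, minimality of $\sum(a_jg_j)\zeta_j=0$ forces all $\zeta_j\in\mu_{N/p}$, a contradiction. Hence $N=M$, and $\Gamma'=\Gamma_1\mu_M$ works.
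\end{proof}

\begin{proof}[Proof of Theorem~\ref{thfinite}]
Suppose that a primitive $h$, written as in \eqref{eqh}, has infinitely many zeros in a finite-dimensional space $U$. Discard the roots of the $P_j$. For each remaining zero $\xi$, split $\sum_jP_j(\xi)e^{\beta_j\xi}$ into minimal vanishing sums. One partition of $\{1,\ldots,s\}$ occurs for an infinite set $Z$ of zeros, and its blocks have at least two elements. Let $T\neq0$ be the $\Q$-span of the $\beta_j-\beta_k$ with $j,k$ in the same block.

Assume first that $\dim T=1$. For a suitable $\beta\ne0$, the sum over each block $I$ is $Q_I(x,e^{\beta x})$ times a unit, with $Q_I\in\C[X,Y]$. The $Q_I$ all vanish at the points $(\xi,e^{\beta\xi})$, $\xi\in Z$. So they have a common irreducible factor $R$ vanishing at infinitely many of these points. Then $R(x,e^{\beta x})$ is a non-unit divisor of $h$, so $R(x,e^{\beta x})\sim h$. As $h$ is primitive, $R$ involves both variables. This contradicts Theorem~\ref{thMantova}, applied to $R(X/\beta,Y)$ and $\beta U$.

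Assume now that $\dim T\ge2$. Let $u_1,\ldots,u_l$ be a basis of $U$, and let $\Gamma$ be generated by the $e^{\beta_ju_i}$. Let $K$ be generated by $\Gamma$, the $u_i$ and the coefficients of the $P_j$. For $\xi\in Z$ we have $P_j(\xi)\in K^*$ and $e^{\beta_j\xi}\in\Gamma^{\rm div}$. By Lemma~\ref{lemdenom}, if $j\neq k$ are in the same block then $e^{(\beta_j-\beta_k)\xi}$ stays in a finitely generated group. Hence $Z$ lies in a finitely generated subgroup $U_0\simeq\Z^r$ of $U$.

On $U_0$, the functions $e^{\beta_j\xi}$ are characters and the $P_j(\xi)$ are polynomials in the coordinates. If $(\beta_j-\beta_k)\xi\in2i\pi\Z$ for all $j,k$ in the same block, then $\xi=0$, because $\dim T\ge2$. Theorem~\ref{thLaurent} shows that $Z$ is finite, a contradiction.
\end{proof}

\section{Algebraic relations among zeros}\label{secrel}

{\bf From now on we assume Schanuel's conjecture.} All spaces are $\Q$-vector subspaces of $\C$.

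For a space $A$, let $K_A$ be the algebraic closure of $\Q(A,e^A)$ in $\C$. If $A\subset B$ and $B/A$ is finite-dimensional, put
$$d(B/A)=\trdeg_{K_A}K_B-\dim_\Q(B/A).$$
This quantity is additive in towers. The space $A$ is {\em strong} if $d(B/A)\ge0$ for all such $B$. Schanuel's conjecture says that $0$ is strong. If $A$ is strong and $d(B/A)=0$, then $B$ is strong. An increasing union of strong spaces is strong, because algebraic relations involve finitely many coefficients.

\begin{defi}
An {\em elementary extension} of $A$ is a space $A+\Q a$ with $a\notin A$, such that $a\in K_A$ ({\em exponential type}) or $e^a\in K_A$ ({\em logarithmic type}).
\end{defi}

If $A$ is strong, such an extension has $d=0$. It is then strong, and $e^a$ (respectively $a$) is transcendental over $K_A$. If $A\subset C$, then $C+\Q a$ is either $C$ or an elementary extension of $C$. For countable $A$, the field $A\el$ is the union of a chain of elementary extensions starting at $A$. So it is strong if $A$ is.

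\begin{lem}\label{lemground}
The ground fields are the fields $U\el$ with $U$ strong and finite-dimensional. The field $\E$ is a ground field, and every finite set is contained in one.
\end{lem}

\begin{proof}
We have just seen that such a $U\el$ is a ground field, and $\E=0\el$. Given a finite set $X$, a finite-dimensional space $U\supset X$ with $d(U/0)$ minimal is strong.

Conversely, let $F=X\el$ be a ground field. Choose $U$ with $d(U/0)$ minimal among the finite-dimensional spaces between $X$ and $F$. For a finite-dimensional $V\supset U$ we have $d(V\cap F/U)\ge0$ by minimality. We also have $d(V/V\cap F)\ge0$, by Schanuel's inequality over $F$. Hence $U$ is strong, and $F=U\el$.
\end{proof}

The next two lemmas describe the zeros inside and outside $K_A$.

\begin{lem}\label{lemin}
Let $A$ be strong, let $f\in\calP_{K_A}$ be as in \eqref{eqh}, and let $\xi\in K_A$ be a zero of $f$. Group the terms of $f$ according to the class of $\beta_j\xi$ modulo $A$. Then each partial sum vanishes at $\xi$. In particular, if $f$ is primitive then $(\beta_j-\beta_k)\xi\in A$ for some $j\neq k$.
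\end{lem}

\begin{proof}
Let $b_1,\ldots,b_m\in K_A$ be a basis modulo $A$ of the span of the $\beta_j\xi$. As $A$ is strong, the $e^{b_i}$ are algebraically independent over $K_A$. Up to factors in $K_A^*$, the $e^{\beta_j\xi}$ are monomials in the $e^{b_i}$ with rational exponents, and distinct classes give distinct monomials. This proves the first assertion. The second follows, since the coefficients of a primitive function have no common root.
\end{proof}

\begin{lem}\label{lemout}
Let $A$ be strong, $h\in\calP_{K_A}$ primitive, and $\xi\notin K_A$ a zero of $h$.
\begin{enumerate}
\item[$(a)$] Every $g\in\calP_{K_A}$ such that $g(\xi)=0$ is divisible by $h$.
\item[$(b)$] The sum $B=A+S(h)\xi$ is direct, $d(B/A)=0$, and $B$ is strong.
\item[$(c)$] If $C$ is an elementary extension of $A$, then $\xi\notin K_C$.
\end{enumerate}
\end{lem}

\begin{proof}
For $(a)$ we argue as in \cite[\S4]{FR}. Choose $\Q$-linearly independent $\alpha_1,\ldots,\alpha_m\in K_A$ such that $g$ and $h$ lie in $R=K_A[x,e^{\pm\alpha_1x},\ldots,e^{\pm\alpha_mx}]$. Since $\xi\notin K_A$, the $\alpha_i\xi$ are linearly independent modulo $A$. So evaluation at $\xi$ maps $R$ onto a ring of transcendence degree at least $m$ over $K_A$. Its kernel is a prime ideal of height at most $1$ containing the irreducible element $h$. The kernel is thus $hR$.

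For $(b)$, the sum is direct because $\xi\notin K_A$. Let $\alpha_1,\ldots,\alpha_n$ be a basis of $S(h)$. The field $K_B$ is algebraic over $K_A(\xi,e^{\alpha_1\xi},\ldots,e^{\alpha_n\xi})$, and $h(\xi)=0$ is a non-trivial relation among these $n+1$ generators. Hence $d(B/A)\le0$, and equality holds since $A$ is strong.

For $(c)$, suppose that $\xi\in K_C$. By Lemma~\ref{lemin}, $\beta\xi\in C$ for some non-zero $\beta\in S(h)$. Then $C=A+\Q\beta\xi$. As $\xi\notin K_A$, this extension is logarithmic, so $c=e^{\beta\xi}$ lies in $K_A$. By $(a)$, $h$ divides $e^{\beta x}-c$. Up to a unit, $h$ is then a Laurent polynomial with constant coefficients in some $e^{\beta x/N}$. This is impossible.
\end{proof}

We call a space $B$ as in $(b)$ a {\em primitive extension} of $A$.

Let $\xi_1,\ldots,\xi_r$ be zeros of primitive functions $h_1,\ldots,h_r\in\calP_{K_A}$, and put
$$A_i=A+S(h_1)\xi_1+\cdots+S(h_i)\xi_i .$$
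We say that this sequence is {\em free over $A$} if $\xi_i\notin K_{A_{i-1}}$ for all $i$. If $A$ is strong, the $A_i$ are then strong, and the $\xi_i$ are algebraically independent over $K_A$. Lemma~\ref{lemout}$(c)$, applied to each $A_{i-1}$, shows that the sequence remains free over any elementary extension of $A$. Hence it is free over $A\el$ when $A$ is countable.

\begin{prop}\label{propkey}
Let $A$ be strong, and let $\xi_1,\ldots,\xi_r$ be free over $A$. Let $\xi\in K_{A_r}\setminus K_A$ be a zero of a primitive $h\in\calP_{K_A}$. Then there exist an index $i$, $\lambda\in K_A^*$ and $\gamma\in K_A$ such that
$$\xi=\lambda\xi_i+\gamma\qquad\text{and}\qquad h(\lambda x+\gamma)\sim h_i(x).$$
If $A=0$, then $\gamma=0$.
\end{prop}

\begin{proof}
Write $h$ as in \eqref{eqh}. By Lemma~\ref{lemin}, $\beta\xi\in A_r$ for some non-zero $\beta\in S(h)$. Therefore
$$\xi=\gamma+\lambda_1\xi_1+\cdots+\lambda_r\xi_r,\qquad \beta\gamma\in A,\quad\lambda_j\in K_A .$$
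The $\lambda_j$ are not all zero. Let $i$ be the last index with $\lambda_i\ne0$, and put $\gamma'=\xi-\lambda_i\xi_i\in K_{A_{i-1}}$.

The space $B=A_{i-1}+\sum_j\Q\beta_j\gamma'$ is obtained from $A_{i-1}$ by elementary extensions of exponential type. So it is strong, and $\xi_i\notin K_B$ by Lemma~\ref{lemout}$(c)$. The function $h(\lambda_ix+\gamma')$ is primitive, belongs to $\calP_{K_B}$, and vanishes at $\xi_i$. Lemma~\ref{lemout}$(a)$ gives $h(\lambda_ix+\gamma')\sim h_i(x)$.

It remains to show that $\gamma'=\gamma$. Put $a=(\beta_1-\beta_2)\gamma'$. By Lemma~\ref{lemaff}, $e^a\in K_A$. So $C=A+\Q a$ is either $A$ or an elementary extension of $A$, and $\xi_1,\ldots,\xi_r$ are algebraically independent over $K_C$. But $\gamma'=\gamma+\sum_{j<i}\lambda_j\xi_j$ lies in $K_C$. Hence $\lambda_j=0$ for $j<i$.
\end{proof}

\section{Proof of Theorem~\ref{thmain}}\label{secgal}

We fix a ground field $F$. It is strong and $K_F=F$. A space is {\em admissible} if it is obtained from $F$ by finitely many elementary or primitive extensions. Admissible spaces are strong, finite-dimensional modulo $F$, and contained in $\Omega_F$.

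\subsection{Finiteness and independence}

Part $(i)$ is the case $A=F$ of the following lemma.

\begin{lem}\label{lemfew}
If $A$ is admissible, a primitive $h\in\calP_{K_A}$ has only finitely many zeros in $K_A$.
\end{lem}

\begin{proof}
By Lemma~\ref{lemground}, $F$ is the union of a chain $U_0\subset U_1\subset\cdots$ of finite-dimensional strong spaces, each equal to the previous one or an elementary extension of it. The construction of $A$ from $F$, and the function $h$, involve finitely many numbers. For $k$ large we can therefore perform the same extensions starting from $U_k$. We obtain a finite-dimensional strong space $V$ with $A=V+F$ and $h\in\calP_{K_V}$.

Now $A$ is the union of the spaces $V+U_l$, $l\ge k$, which are obtained from $V$ by elementary extensions. By Lemma~\ref{lemout}$(c)$, a zero of $h$ in $K_A$ lies in $K_V$. By Lemma~\ref{lemin}, it lies in one of the spaces $(\beta_j-\beta_{j'})^{-1}V$. Theorem~\ref{thfinite} concludes the proof.
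\end{proof}

Part $(ii)$ follows from Proposition~\ref{propkey} with $A=F$. Indeed, by induction on its length, a sequence of elements of $\calZ_F$ in distinct orbits of $\Aff(F)$ is free over $F$.

\subsection{Partial isomorphisms}

For an admissible $A$, let $L_A=F(A,e^A)$. This field is in general not algebraically closed, which matters for logarithms.

\begin{defi}
A {\em partial isomorphism} between admissible spaces $A$ and $A'$ is a field isomorphism $\sigma:L_A\to L_{A'}$ which fixes $F$ pointwise and satisfies $\sigma(A)=A'$ and $\sigma(e^a)=e^{\sigma(a)}$ for all $a\in A$.
\end{defi}

\begin{lem}\label{lemintr}
We have $\calZ_F\cap K_A\subset L_A$, and a partial isomorphism maps $\calZ_F\cap K_A$ onto $\calZ_F\cap K_{A'}$.
\end{lem}

\begin{proof}
Let $\xi\in K_A\setminus F$ be a zero of a primitive $h\in\calP_F$. Multiplying by a unit, we assume that $0$ is a frequency of $h$. Let $g\in\calP_F$ be one of the partial sums of Lemma~\ref{lemin}, so that $g(\xi)=0$ and $S(g)\xi\subset A$. By Lemma~\ref{lemout}$(a)$ over $F$, $h$ divides $g$. Hence $S(h)\xi\subset A$.

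It follows that $\xi\in L_A$, and that $\sigma$ can be applied to the equation $h(\xi)=0$. This gives $h(\sigma\xi)=0$, and $\sigma\xi\notin F$. The same argument applies to $\sigma^{-1}$.
\end{proof}

The next lemma is a simple case of the Kummer-theoretic results of \cite{BZ}.

\begin{lem}\label{lemKummer}
Let $A$ be admissible, $a\notin A$ and $e^a\in K_A$. There is an integer $M\ge1$ such that $X^N-e^{a/M}$ is irreducible over $L_A(e^{a/M})$ for every $N\ge1$.
\end{lem}

\begin{proof}
Let $a_1,\ldots,a_r$ be a basis of $A$ modulo $F$, and put $a_0=a$ and
$$K=F(a_1,\ldots,a_r,e^{a_0},\ldots,e^{a_r}).$$
Let $\Gamma_N$ be generated by $F^*$ and the $e^{a_i/N}$, $0\le i\le r$, and let $\Gamma_\infty=\bigcup_N\Gamma_N$. Since $\exp^{-1}(F^*)=F$, the $e^{a_i}$ are multiplicatively independent modulo $F^*$.

The group $K^*/F^*$ is free abelian, as it embeds in the divisor group of a normal projective model of $K$ over $F$. Hence $K^*\cap\Gamma_\infty\subset\Gamma_M$ for some $M$. Let $K_1=K(\Gamma_M)$. By Lemma~\ref{lemrad}, an element of $K_1^*\cap\Gamma_\infty$ lies in $K^*\Gamma_M$. So $K_1^*\cap\Gamma_\infty=\Gamma_M$.

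By Lemma~\ref{lemrad} again, elements of $\Gamma_\infty$ that are distinct modulo $\Gamma_M$ are linearly independent over $K_1$. The field $L_A(e^{a/M})$ is spanned over $K_1$ by the $e^b$ with $b\in\Q a_1+\cdots+\Q a_r$. Therefore the numbers $e^{ja/(MN)}$, $0\le j<N$, are linearly independent over it.
\end{proof}

For a primitive extension we first extend $\sigma$ arbitrarily to an isomorphism $K_A\to K_{A'}$. We then write $h^\sigma$ for the function obtained by applying $\sigma$ to the coefficients and frequencies of $h\in\calP_{K_A}$. Since $\sigma$ extends to an automorphism of $\C$, the map $h\mapsto h^\sigma$ preserves primitivity and divisibility.

\begin{lem}\label{lemext}
Let $\sigma$ be a partial isomorphism from $A$ to $A'$, and let $B$ be an elementary or primitive extension of $A$. Then $\sigma$ extends to a partial isomorphism from $B$ to an extension $B'$ of $A'$ of the same type. If $B=A+S(h)\xi$, we may send $\xi$ to any zero of $h^\sigma$ outside $K_{A'}$.
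\end{lem}

\begin{proof}
{\em Exponential type.} Let $B=A+\Q a$ with $a\in K_A$. Extend $\sigma$ to $L_A(a)$ and put $a'=\sigma(a)\in K_{A'}\setminus A'$. Then $e^a$ and $e^{a'}$ are transcendental over $K_A$ and $K_{A'}$ respectively. So we can extend $\sigma$ by $e^{a/N}\mapsto e^{a'/N}$ for all $N$.

{\em Logarithmic type.} Let $B=A+\Q a$ with $e^a\in K_A$. Dividing $a$ by an integer, we may take $M=1$ in Lemma~\ref{lemKummer}. Extend $\sigma$ to $L_A(e^a)$, and choose $a'$ with $e^{a'}=\sigma(e^a)$. If $a'$ were in $A'$, we would have $e^a\in e^A$, and then $a\in A$ because $2i\pi\in A$. So $A'+\Q a'$ is a logarithmic extension of $A'$.

The polynomials $X^N-e^a$ are irreducible over $L_A(e^a)$, so $\sigma$ extends by $e^{a/N}\mapsto e^{a'/N}$ for all $N$. Finally $a$ and $a'$ are transcendental over $K_A$ and $K_{A'}$, so we may send $a$ to $a'$.

{\em Primitive extension.} Let $\xi'\notin K_{A'}$ be a zero of $h^\sigma$. By Lemma~\ref{lemfew}, all but finitely many of the infinitely many zeros of $h^\sigma$ qualify. For $g\in\calP_{K_A}$, Lemma~\ref{lemout}$(a)$ gives
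$$g(\xi)=0\iff h\mid g\iff h^\sigma\mid g^\sigma\iff g^\sigma(\xi')=0 .$$
Hence $g(\xi)\mapsto g^\sigma(\xi')$ is a well-defined isomorphism of rings, and it extends to their fields of fractions. For $\beta\in S(h)$ it sends $\beta\xi$ to $\sigma(\beta)\xi'$ and $e^{\beta\xi}$ to $e^{\sigma(\beta)\xi'}$. Its restriction to $L_B$ is the required extension.
\end{proof}

\subsection{Construction of automorphisms}

The conditions in $(iii)$ are clearly necessary. Let $\pi$ be a permutation of $\calZ_F$ satisfying them. The inverse $\pi^{-1}$ satisfies them too, because by Lemma~\ref{lemout}$(a)$ each element of $\calZ_F$ is a zero of only one primitive function over $F$, up to units.

We say that a partial isomorphism $\sigma$ defined on $A$ is {\em compatible} with $\pi$ if $\sigma=\pi$ on $\calZ_F\cap K_A$. By Lemma~\ref{lemintr}, $\sigma^{-1}$ is then compatible with $\pi^{-1}$. The identity of $F$ is compatible with $\pi$, so $(iii)$ follows from the next result.

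\begin{prop}\label{propbf}
Every partial isomorphism extends to an element of $\Gal(\Omega_F/F)$. If it is compatible with $\pi$, the extension can be chosen to induce $\pi$. Moreover, every finite subset of $\Omega_F$ lies in an admissible space.
\end{prop}

\begin{proof}
We treat the compatible case; for the first assertion one simply ignores $\pi$. Let $\Omega'$ be the set of $\omega\in\Omega_F$ with the following property: every compatible partial isomorphism extends to a compatible one whose domain $A$ contains $\omega$. We claim that $\Omega'=\Omega_F$.

Elementary extensions preserve compatibility, since they add no element of $\calZ_F$ to $K_A$, by Lemma~\ref{lemout}$(c)$. Thus any element of $K_A$, and any logarithm of such an element, can be added to the domain. Finitely many elements of $\Omega'$ can be added one after the other. It follows that $\Omega'$ is a field containing $F$ and stable under $\exp$.

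Let $\eta$ be a zero of a non-zero $f\in\calP_{\Omega'}$, and let $\sigma:A\to A'$ be compatible. After extending $\sigma$, we may assume that $f\in\calP_{K_A}$. By Lemma~\ref{lemtri} and the previous paragraph, we may also assume that $\eta\notin K_A$ is a zero of a primitive $g\in\calP_{K_A}$. It is enough to find a compatible extension to a space $B$ with $\eta\in K_B$. Put $B_0=A+S(g)\eta$.

If $K_{B_0}\setminus K_A$ contains no element of $\calZ_F$, then any extension to $B_0$ given by Lemma~\ref{lemext} is compatible.

Otherwise, let $\xi\in K_{B_0}\setminus K_A$ be a zero of a primitive $h\in\calP_F$. By Proposition~\ref{propkey}, $\xi=\lambda\eta+\gamma$ with $\lambda\in K_A^*$ and $\gamma\in K_A$. So $\eta\in K_B$ for $B=A+S(h)\xi$. The number $\pi(\xi)$ is a zero of $h=h^\sigma$. It lies outside $K_{A'}$, because $\calZ_F\cap K_{A'}=\pi(\calZ_F\cap K_A)$. By Lemma~\ref{lemext} we can extend $\sigma$ to $B$ with $\sigma(\xi)=\pi(\xi)$.

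Let us check that this extension is compatible. Let $\widetilde\xi\in K_B\setminus K_A$ be a zero of a primitive $\widetilde h\in\calP_F$. Proposition~\ref{propkey} gives an affine map $\varphi$ with $\widetilde\xi=\varphi(\xi)$ and $\widetilde h\circ\varphi\sim h$. As $F$ is stable under logarithms, Lemma~\ref{lemaff} shows that $\varphi\in\Aff(F)$. Therefore
$$\sigma(\widetilde\xi)=\varphi(\pi(\xi))=\pi(\widetilde\xi).$$
Hence $\eta\in\Omega'$, and the claim follows from the minimality of $\Omega_F$. Applied to the identity of $F$, it gives the last assertion of the proposition.

Now enumerate the countable field $\Omega_F$. Add its elements alternately to the domain and to the image, applying the claim to $\pi$ and to $\pi^{-1}$. The union of these partial isomorphisms is the required automorphism.
\end{proof}

\subsection{The fixed field}

We now prove $(iv)$. Let $\omega\in\Omega_F\setminus F$, and let $C$ be any admissible space. We shall find $\sigma\in\Gal(\Omega_F/F)$ with $\sigma(\omega)\notin C$. This suffices, since $C$ can be chosen to contain any given finite set.

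Choose a tower $F=A_0\subset\cdots\subset A_t$ of elementary or primitive extensions with $\omega\in A_t$. We construct by induction partial isomorphisms $A_i\to A'_i$ such that $D_i=C+A'_i$ is admissible and
\begin{equation}\label{eqfree}
\trdeg_{K_C}K_{D_i}=\trdeg_FK_{A'_i}.
\end{equation}
This equality says that $K_C$ and $K_{A'_i}$ are algebraically disjoint over $F$. In particular $K_C\cap K_{A'_i}=F$.

Suppose the next step is elementary, and let $A'_{i+1}=A'_i+\Q a'$ be given by Lemma~\ref{lemext}. We claim that $a'\notin D_i$. Otherwise $a'=c+b$ with $c\in C$ and $b\in A'_i$. According to the type, either $c$ or $e^c$ lies in $K_C\cap K_{A'_i}=F$. In both cases $c\in F$, so that $a'\in A'_i$, a contradiction. Thus $D_{i+1}$ is an elementary extension of $D_i$.

If the next step is primitive, we choose the image of the new zero outside $K_{D_i}$, as Lemma~\ref{lemfew} allows. Then $D_{i+1}$ is a primitive extension of $D_i$.

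In all cases, both sides of \eqref{eqfree} increase by $\dim(A_{i+1}/A_i)$. At the end, $\sigma(\omega)\in A'_t\setminus F$, so $\sigma(\omega)\notin C$. Proposition~\ref{propbf} extends $\sigma$ to an automorphism, and Theorem~\ref{thmain} is proved. \qed

\begin{proof}[Proof of Corollary~\ref{corcomplex}]
Let $F$ be a ground field with $h\in\calP_F$. By Lemma~\ref{lemground} there is one that contains $K$. Let $Z$ be the set of zeros of $h$ outside $F$; it omits only finitely many zeros, by $(i)$.

By Lemma~\ref{lemaff}, $\Aff(h)\subset\Aff(F)$. Conversely, if $\varphi\in\Aff(F)$ maps some $\xi\in Z$ into $Z$, then $h\circ\varphi\sim h$ by Lemma~\ref{lemout}$(a)$. So the orbits of $\Aff(F)$ cut out on $Z$ the orbits of $\Aff(h)$, and the first assertion follows from $(ii)$.

Let $\pi$ be a permutation of $Z$ commuting with $\Aff(h)$. Extend it by $\pi(\varphi(\xi))=\varphi(\pi(\xi))$ for $\varphi\in\Aff(F)$ and $\xi\in Z$, and by the identity on the rest of $\calZ_F$. This is well defined by the previous paragraph. If a primitive $g\in\calP_F$ vanishes at $\varphi(\xi)$, then $g\circ\varphi\sim h$, so $g$ also vanishes at $\varphi(\pi(\xi))$. By $(iii)$, $\pi$ is induced by an automorphism.

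The induced group is thus the centralizer of the finite group $\Aff(h)$, which acts freely on the infinite set $Z$. This centralizer is $\Aff(h)\wr\mathfrak S_\infty$.
\end{proof}

\section{Exponential polynomials over $\Qbar$}\label{secQbar}

Over $\Qbar$ there are no exceptional zeros besides $0$, because the space $A=0$ is strong and $K_0=\Qbar$.

\begin{proof}[Proof of Theorem~\ref{thQbar}]
By Lemma~\ref{lemin} with $A=0$, a non-zero zero of a primitive element of $\calP_{\Qbar}$ is transcendental. Proposition~\ref{propkey} then shows that a sequence of such zeros with no algebraic ratio is free over $0$. It is therefore free over $0\el=\E$, hence algebraically independent over $\E$. If $\xi_j=\lambda\xi_i$ with $\lambda\in\Qbar$, Lemma~\ref{lemout}$(a)$ gives $h_j(\lambda x)\sim h_i(x)$. This proves $(ii)$.

In particular, no zero $\xi\neq0$ of $h$ is elementary. Let $\varphi\in\Aff(h)\subset\Aff(\E)$. The zeros $\xi$ and $\varphi(\xi)$ are algebraically dependent over $\E$, so $\varphi(\xi)=\lambda\xi$ with $\lambda\in\Qbar$. As $\xi\notin\E$, this forces $\varphi(x)=\lambda x$. Thus $\Aff(h)=\mu_h$.

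By Corollary~\ref{corcomplex}, every permutation commuting with $\mu_h$ is induced by an element of $\Gal(\Omega/\E)\subset\Gal(\Omega/\Qbar)$. Conversely, the elements of $\Gal(\Omega/\Qbar)$ permute the non-zero zeros of $h$ and commute with $\mu_h\subset\Qbar$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cororbit}]
For $\sigma\in\Gal(\Omega/\Qbar)$ and $f\in\calP_{\Qbar}$ we have $f(\sigma\xi)=\sigma(f(\xi))$. So the orbit is contained in the set of common zeros. We apply Lemma~\ref{lemtri}.

If $\xi$ is algebraic, it is the only zero of $x-\xi$. If $e^{\beta\xi}\in\Qbar$ with $\beta\in\Qbar^*$, then $\xi$ is the only common zero of the functions $e^{\beta x/N}-e^{\beta\xi/N}$, $N\ge1$. In both cases $\xi\in\E$.

Otherwise $\xi$ is a zero of a primitive $h$. By Theorem~\ref{thQbar}, $\xi\notin\E$ and the orbit consists of all non-zero zeros of $h$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corBessel}]
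The functions $g_c(x)=xe^x-c$ and $h_n(x)=\sqrt{\pi/2}\,x^{n+1/2}J_{n+1/2}(x)$, $n\ge1$, are irreducible in $\calP_{\Qbar}$ by \cite[\S4]{FR}. They are therefore primitive.

The function $h_n$ is odd. Its frequencies are $\pm i$, and its two coefficients have degree $n$. Comparing frequencies and degrees, we see that $h_m(\lambda x)\sim h_n(x)$ exactly when $m=n$ and $\lambda=\pm1$. In the same way, $g_{c'}(\lambda x)\sim g_c(x)$ exactly when $c=c'$ and $\lambda=1$. We never have $g_c(\lambda x)\sim h_n(x)$. Since the zeros of $h_n$ are real, Theorem~\ref{thQbar} gives the result.
\end{proof}

It is natural to expect that the Galois group of $J_\alpha$ is also the group of all signed permutations for the other rational orders $\alpha>-1$, $\alpha\ne\pm1/2$. Our method would require an analogue of Schanuel's inequality for Bessel functions, such as the one formulated in \cite[\S8]{BKKP}. That inequality remains a conjecture.

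\begin{thebibliography}{99}\small

\bibitem{Bays} M. Bays, SEAC from EAC modulo Schanuel: reduction to algebraic exponentials, arXiv:2610.27963.

\bibitem{BK} M. Bays, J. Kirby, Pseudo-exponential maps, variants, and quasiminimality, {\em Algebra Number Theory} {\bf 12} (2018), 493--549.

\bibitem{BZ} M. Bays, B. Zilber, Covers of multiplicative groups of algebraically closed fields of arbitrary characteristic, {\em Bull. London Math. Soc.} {\bf 43} (2011), 689--702.

\bibitem{BKKP} G. Binyamini, A. Kiro, G. Kozma, J. Pila, Counting Bessel zeros and applications, arXiv:2610.28477.

\bibitem{Chow} T. Chow, What is a closed-form number?, {\em Amer. Math. Monthly} {\bf 106} (1999), 440--448.

\bibitem{DE} P. D'Aquino, S. Eterovi\'c, Revisiting the conjectures of Shapiro and Schanuel, arXiv:2611.11404.

\bibitem{DMT} P. D'Aquino, A. Macintyre, G. Terzo, From Schanuel's conjecture to Shapiro's conjecture, {\em Comment. Math. Helv.} {\bf 89} (2014), 597--616.

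\bibitem{EvdP} G. Everest, A. van der Poorten, Factorisation in the ring of exponential polynomials, {\em Proc. Amer. Math. Soc.} {\bf 125} (1997), 1293--1298.

\bibitem{FR} S. Fischler, T. Rivoal, Zeros of $E$-functions and of exponential polynomials defined over $\Qbar$, arXiv preprint, March 2025.

\bibitem{GMP} A. G\"unayd\i n, A. Martin-Pizarro, Generic points on exponential curves, arXiv:1003.4948.

\bibitem{Kirby} J. Kirby, Finitely presented exponential fields, {\em Algebra Number Theory} {\bf 7} (2013), 943--980.

\bibitem{KZ} J. Kirby, B. Zilber, Exponentially closed fields and the conjecture on intersections with tori, {\em Ann. Pure Appl. Logic} {\bf 165} (2014), 1680--1706.

\bibitem{KS} P. Kurasov, P. Sarnak, Stable polynomials and crystalline measures, {\em J. Math. Phys.} {\bf 61} (2020), 083501.

\bibitem{Laurent} M. Laurent, \'Equations exponentielles-polyn\^omes et suites r\'ecurrentes lin\'eaires II, {\em J. Number Theory} {\bf 31} (1989), 24--53.

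\bibitem{Lin} F.-C. Lin, Schanuel's conjecture implies Ritt's conjectures, {\em Chinese J. Math.} {\bf 11} (1983), 41--50.

\bibitem{MacColl} L. A. MacColl, A factorization theory for polynomials in $x$ and in functions $e^{\alpha x}$, {\em Bull. Amer. Math. Soc.} {\bf 41} (1935), 104--109.

\bibitem{Mann} H. B. Mann, On linear relations between roots of unity, {\em Mathematika} {\bf 12} (1965), 107--117.

\bibitem{Mantova} V. Mantova, Polynomial-exponential equations and Zilber's conjecture (with an appendix by V. Mantova and U. Zannier), {\em Bull. London Math. Soc.} {\bf 48} (2016), 309--320.

\bibitem{Marker} D. Marker, A remark on Zilber's pseudoexponentiation, {\em J. Symbolic Logic} {\bf 71} (2006), 791--798.

\bibitem{OAI} OpenAI, announced proof of Schanuel's conjecture, December 12, 2026; reported in W. M. Lawton, arXiv:2603.03110, Remark~1.

\bibitem{Ritt} J. F. Ritt, A factorization theory for functions $\sum a_ie^{\alpha_ix}$, {\em Trans. Amer. Math. Soc.} {\bf 29} (1927), 584--596.

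\bibitem{Schinzel} A. Schinzel, Abelian binomials, power residues and exponential congruences, {\em Acta Arith.} {\bf 32} (1977), 245--274.

\bibitem{Structure} {\em Structure of common zeros of exponential polynomials}, arXiv:2612.14963.

\bibitem{Zilber} B. Zilber, Pseudo-exponentiation on algebraically closed fields of characteristic zero, {\em Ann. Pure Appl. Logic} {\bf 132} (2005), 67--95.

\end{thebibliography}

\noindent Keywords: Exponential polynomials, Galois groups, Algebraic independence, Schanuel's conjecture.

\medskip

\noindent MSC 2020: 11J81, 11J85, 11D61, 12L12.

\end{document}
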